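\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathscr M}
\newcommand{\B}{\mathscr B}
\newcommand{\CC}{\mathscr C}
\newcommand{\KK}{\mathscr K}
\newcommand{\D}{\mathscr D}
\newcommand{\Ser}{\mathscr S}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\title{Multiple hypergeometric series and polylogarithms: a criterion in depth two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the quotients of factorials that can be inserted in the multiple series of Cresson, Fischler and Rivoal, in any number of variables and over any rational cone, without losing the decomposition into multiple polylogarithms. The necessary and sufficient condition is read off in depth at most two.
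\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For positive integers $s_1,\dots,s_q$, the multiple polylogarithm of depth $q$ and weight $s_1+\dots+s_q$ is
\[
\Li_{s_1,\dots,s_q}(y_1,\dots,y_q)=\sum_{k_1>\dots>k_q\ge1}\frac{y_1^{k_1}\cdots y_q^{k_q}}{k_1^{s_1}\cdots k_q^{s_q}}.
\]
We allow any determination of its analytic continuation, and the weight of a product is the sum of the weights. The values at $y_1=\dots=y_q=1$ are the polyzetas. In order to construct linear forms in these numbers, Cresson, Fischler and Rivoal \cite{CFR} studied the series
\begin{equation}\label{eq:cfr}
\sum_{k_1\ge\dots\ge k_p\ge1}\frac{P(k_1,\dots,k_p)}{(k_1)_{n_1+1}^{A_1}\cdots(k_p)_{n_p+1}^{A_p}}\,z_1^{k_1}\cdots z_p^{k_p},
\end{equation}
where $P$ is a polynomial over $\Q$ and $(a)_n=a(a+1)\cdots(a+n-1)$. (Their variables are the inverses of ours.) They proved that \eqref{eq:cfr} is a $\Q(z)$-linear combination of multiple polylogarithms of weight at most $A_1+\dots+A_p$, evaluated at monomials in $z$.

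The coefficients of \eqref{eq:cfr} are rational functions of $k$. A general hypergeometric summand also contains factorials, and the decomposition may then survive or fail:
\begin{align}
\sum_{a,b\ge1}\frac{(a-1)!\,(b-1)!}{(a+b)!}\,x^ay^b&=\Li_2(x)+\Li_2(y)-\Li_2(x+y-xy),\label{eq:ex1}\\
\sum_{a,b\ge0}\binom{a+b}{a}^2x^ay^b&=\big((1-x-y)^2-4xy\big)^{-1/2}.\label{eq:ex2}
\end{align}
We find the exact boundary between these two behaviours.

Fix non-constant affine forms $\ell_1,\dots,\ell_r$ on $\R^p$ with integer coefficients. We assume that their linear parts $\vec\ell_i$ span the dual space and are all positive at some common vector. Fix also integers $e_1,\dots,e_r$, possibly zero. To these data we attach the \emph{family} of series
\begin{equation}\label{eq:S}
S(z)=\sum_{\substack{k\in\Z^p\\ \ell_1(k),\dots,\ell_r(k)\ge1}}m(k)\,z^k,
\qquad
m(x)=P(x)\prod_{i=1}^r\frac{\Gamma(\ell_i(x))^{e_i}}{(\ell_i(x))_{n_i+1}^{A_i}},
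\end{equation}
where $P\in\Q[x_1,\dots,x_p]$ and the integers $A_i,n_i\ge0$ are arbitrary.

The hyperplanes $\ell_i=n$, for $n\in\Z$, form a periodic arrangement. Its \emph{flats} are $\R^p$ and the non-empty intersections of these hyperplanes. Flats of dimension $0$, $1$, $2$ are called \emph{vertices}, \emph{lines}, \emph{planes}. Modulo $\Z^p$ there are finitely many flats. Put $(\!(y)\!)=y-\lfloor y\rfloor-\frac12$ for $y\notin\Z$ and $(\!(y)\!)=0$ for $y\in\Z$, and let
\[
f(x)=\sum_{i=1}^re_i\,(\!(\ell_i(x))\!).
\]
This is a variant of Landau's function. Our condition is
\begin{equation}\tag{H}
f=0\ \text{ on every line,}\qquad |f|\le\tfrac12\ \text{ on every plane.}
\end{equation}
Finally, for a vertex $x$, we define
\begin{equation}\label{eq:w}
w_x(m)=-\ord_xm+\frac12\sum_{\ell_i(x)\notin\Z}e_i,\qquad w(m)=\max_xw_x(m),
\end{equation}
where $\ord_x$ is the order of vanishing of the meromorphic function $m$ at $x$.

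\begin{theo}\label{th:1}
The following assertions are equivalent.

$(i)$ Every series of the family \eqref{eq:S} converges on some non-empty open set, and is there a polynomial in multiple polylogarithms whose coefficients and arguments belong to $\C(z)$.

$(ii)$ All vertices belong to $\Z^p$, and \textup{(H)} holds.

When they hold, the coefficients and arguments can be taken in $\Q(z)$, and the weight is at most $w(m)$.
\end{theo}

\begin{remark}
(1) In concrete terms, $(ii)$ says three things. The $p\times p$ minors of the $\vec\ell_i$ are $0$ or $\pm1$. One has $\sum e_i\vec\ell_i=0$. On each plane the factorials reduce, by cancellation and the reflection formula, to $\binom{a+b}{a}^{e}$ with $e\in\{-1,0,1\}$. Thus, once the first two conditions hold, the phenomenon \eqref{eq:ex2} is the only obstruction, whatever $p$ is.

(2) Under $(ii)$, $w(m)$ is the largest order of a pole of the summand at a lattice point. It equals $2$ in \eqref{eq:ex1}. For \eqref{eq:cfr} it is at most $A_1+\dots+A_p$, which is the bound of \cite{CFR}.
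\end{remark}

Vertices outside $\Z^p$ introduce roots of the variables. Let $\mathbb K=\bigcup_N\C(z_1^{1/N},\dots,z_p^{1/N})$. Put $\mathscr I_{-1}=0$, and let $\mathscr I_w$ be the $\mathbb K$-span of the analytic functions (on a small ball) whose partial derivatives all lie in $\mathscr I_{w-1}$. We call the elements of $\bigcup_w\mathscr I_w$ \emph{iterated primitives}. They include all polynomials in multiple polylogarithms with coefficients and arguments in $\mathbb K$.

\begin{theo}\label{th:2}
The series of the family \eqref{eq:S} are all convergent on non-empty open sets and iterated primitives if, and only if, \textup{(H)} holds. In that case $S\in\mathscr I_{w(m)}$, and $S$ is a polynomial of weight at most $w(m)$ in multiple polylogarithms, with coefficients and arguments algebraic over $\Q(z)$.
\end{theo}

These decompositions may be singular at the points of arithmetic interest, such as $z=(1,\dots,1)$. The weight bound nevertheless persists.

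\begin{theo}\label{th:3}
Assume \textup{(H)}. If \eqref{eq:S} converges absolutely at $z_0\in(\overline\Q{}^*)^p$, then $S(z_0)$ is a $\overline\Q$-linear combination of values of multiple polylogarithms of weight at most $w(m)$ at algebraic points.
\end{theo}

\begin{remark}
(1) The criteria concern whole families. An individual series may be polylogarithmic when (H) fails.

(2) If arbitrary algebraic functions are admitted as coefficients and arguments, (H) is no longer necessary, as the families built on $\binom{2k}{k}$ show. We do not classify that wider class. Nor do we know whether the arguments in Theorem~\ref{th:2} can always be taken in $\mathbb K$.

(3) For the series \eqref{eq:cfr}, the paper \cite{CFR} also bounds the depth and obtains polyzetas at $z=1$. We do not extend these two refinements. The second should not be expected to extend: the series \eqref{eq:kms} below satisfies Theorem~\ref{th:1}$(ii)$ and its value involves $\log2$.
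\end{remark}

The necessity of the conditions comes from depths $1$ and $2$ (\S\S\ref{sec:low}--\ref{sec:nec}). Their sufficiency raises three difficulties. The first is to propagate (H) to flats of all dimensions, which we do by an argument of Sylvester--Gallai type (\S\ref{sec:comb}). The second is that partial fractions no longer separate the variables. We replace them by recurrences with constant coefficients, whose existence follows from a dimension count (\S\ref{sec:suff}). The third is to show that the arguments are rational, which rests on Galois theory (\S\ref{sec:rat}).

\section{Links with known families of series}

\subsection{Examples}
We first keep the summation domain of \eqref{eq:cfr}.

\begin{coro}
Fix $\epsilon_1,\dots,\epsilon_{p-1}\in\Z$, and multiply the summand of \eqref{eq:cfr} by
\[
\prod_{j=1}^{p-1}\binom{k_j}{k_{j+1}}^{\epsilon_j}\frac1{(k_j-k_{j+1}+1)_{n'_j+1}^{B_j}},\qquad B_j,n_j'\ge0 .
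\]
All the resulting series decompose as in Theorem~\ref{th:1} if, and only if, $|\epsilon_j|\le1$ for every $j$. The weight is then at most $\sum A_j+\sum B_j+\#\{j:\epsilon_j=-1\}$.
\end{coro}

\begin{proof}
Take the forms $x_j$ and $x_j-x_{j+1}+1$. The vertices are integral and $f=0$ on lines. On a plane, the $x_j$ are constant except on two intervals of indices, and on each interval they differ by constants. The $j$-th binomial contributes to $f$ only if $j$ lies in one interval and $j+1$ in the other. This happens for at most one $j$ on a given plane, and each $j$ occurs on some plane. Finally, a binomial coefficient has order $0$ or $1$ at every lattice point.
\end{proof}

Theorem~\ref{th:1} also covers sums over all tables $(k_{ij})$ of non-negative integers of a given size, with row sums $k_{i\bullet}$, column sums $k_{\bullet j}$ and total $k_{\bullet\bullet}$, of
\[
\bigg(\frac{\prod_ik_{i\bullet}!\,\prod_jk_{\bullet j}!}{k_{\bullet\bullet}!\,\prod_{i,j}k_{ij}!}\bigg)^{\pm1}z^k .
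\]
Poles of any order are allowed in the entries, the margins and the total. Indeed these forms are, up to sign, the coordinates on the cycle lattice of a complete bipartite graph. A plane corresponds to a subgraph with two independent cycles, and the signs alternate along each of its paths, so at most one binomial survives.

For Theorem~\ref{th:2}, take the trinomial coefficient $(a+b+c)!/(a!\,b!\,c!)$ and allow poles in $a+b$, $b+c$ and $a+c$ as well. Condition (H) holds, but $(\frac12,\frac12,\frac12)$ is a vertex.

\subsection{Earlier work}
We claim no novelty for the case where all $e_i$ vanish. Besides \cite{CFR} and Zlobin's work \cite{Zl}, rational summands with linear poles were treated by Terasoma \cite{Te}, who reduced conical sums to cyclotomic polyzetas, and by Anzai and Sumino \cite{AS}.

With factorials, the closest results we know are sufficient conditions for particular shapes. Moch, Uwer and Weinzierl \cite{MUW} gave algorithms for binomial convolutions of nested sums. Kawamura, Maesaka and Seki \cite{KMS} evaluated nested sums joined by one inverse multinomial coefficient, such as
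\begin{equation}\label{eq:kms}
\sum_{a,b,c\ge1}\frac{(a-1)!\,(b-1)!\,(c-1)!}{(a+b+c)!}=\frac{13}4\zeta(3)-\frac{\pi^2}2\log2 .
\end{equation}
Their formulas are more explicit than ours. Central binomial sums, which require square roots, are studied in \cite{ABRS,KWY}. The question of when a multiple hypergeometric function expands in polylogarithms is examined on examples in two variables in \cite{BKK}.

Rational hypergeometric functions are the subject of \cite{CDS,CDRV}. Our Lemma~\ref{lem:1} is essentially the case of circuits in \cite{CDS}, and Lemma~\ref{lem:2} is close to the subject of \cite{CDRV}. Rodriguez Villegas \cite{RV} used Landau's function to detect algebraicity in one variable.

Several tools are borrowed. These are the difference modules of Loeser and Sabbah \cite{LS}, the counting of shifts used by Wilf and Zeilberger \cite{WZ}, the Horn--Kapranov parametrisation \cite{Ka}, and Gallai's extremal proof of Sylvester's theorem. Integration one variable at a time follows Brown \cite{Br}; see also \cite{To}.

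\section{Study of two instructive situations}\label{sec:low}

\subsection{Notation}
Let $Y$ be a flat, $\vec Y$ its direction and $\Lambda_Y=\vec Y\cap\Z^p$. Let $I_Y$ be the set of $i$ such that $\ell_i$ is not constant on $Y$. A \emph{hyperplane of $Y$} is a flat of codimension one in $Y$. These hyperplanes cut $Y$ into bounded open \emph{cells}.

On the complexification of $Y$, put $T_Y=\prod_{i\in I_Y}\Gamma(\ell_i)^{e_i}$. Let $\M_Y$ be the space of functions $RT_Y$, where $R$ is a rational function whose denominator is a product of forms $\ell_i-n$ with $i\in I_Y$ and $n\in\Z$. We drop the index when $Y=\R^p$.

The ring $\D$ generated by the $z_j^{\pm1}$ and the $\theta_j=z_j\partial/\partial z_j$ acts on functions of $x$ as it does on coefficients of series:
\[
(\theta_jm)(x)=x_jm(x),\qquad (z^vm)(x)=m(x-v).
\]
We write $\C[\Lambda_Y]$ for the span of the $z^v$ with $v\in\Lambda_Y$; it preserves $\M_Y$. An element killed by a non-zero Laurent polynomial $\Delta$ is called \emph{torsion}. If $\Delta m=0$ then $\Delta^2\theta_jm=0$, so multiplication by polynomials in $x$ preserves torsion.

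Let $H=\{h=0\}$ be a hyperplane of $Y$, with $h$ affine. Its \emph{jump} is
\[
e(h)=\sum e_i\sgn(\vec\ell_i/\vec h),
\]
summed over the $i\in I_Y$ for which $\ell_i$ is a constant integer on $H$. When $H$ is crossed at a general point in the direction of increasing $h$, the function $f$ drops by $e(h)$. Its value on $H$ is the mean of the two limits. In a smaller flat, the jump of a hyperplane is the sum of the jumps of the hyperplanes of $Y$ that cut it out.

For a flat $Z\subset Y$ and $m\in\M_Y$, let $\ord_Zm$ be the order of vanishing at a general point of $Z$. Put
\[
\nu_Z(m)=\ord_Zm+\tfrac12\sum e_i,
\]
summed over the $i\in I_Y$ for which $\ell_i$ is a constant integer on $Z$. Then $\nu_{Z+v}(z^vm)=\nu_Z(m)$ for $v\in\Lambda_Y$. With the same range of summation,
\begin{equation}\label{eq:nuT}
\nu_Z(T_Y)=\tfrac12\sum e_i\sgn\big(\ell_i(Z)-\tfrac12\big).
\end{equation}
In particular, for $m\ne0$ and a family of parallel hyperplanes $H_c=\{b=c\}$ of $Y$,
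\begin{equation}\label{eq:far}
\nu_{H_c}(m)=\tfrac12\,e(b-c)\sgn c\qquad\text{when $|c|$ is large.}
\end{equation}

\subsection{The case of depth 1}

\begin{lem}\label{lem:1}
If $Y$ is a line and $\M_Y$ contains a non-zero torsion element, then $f$ is constant on $Y$.
\end{lem}

\begin{proof}
Let $v$ generate $\Lambda_Y$. By factoring the annihilating polynomial, we find $m\ne0$ with $z^vm=cm$ for some $c\in\C^*$. Then $\nu_x(m)$ is periodic in $x$, so all jumps vanish by \eqref{eq:far}. Thus $f$ is affine and periodic on $Y$.
\end{proof}

Suppose that $f$ is constant on every line. The union of the lines is connected and contains $0$, so $f=0$ on it. The slope of $f$ along each line vanishes, and the directions of the lines span $\R^p$. Hence
\begin{equation}\label{eq:bal}
\textstyle\sum_ie_i\vec\ell_i=0 .
\end{equation}
It follows that $f$ is constant on each cell of each flat. Moreover, for a vertex $x$, a vector $u$ and small $\varepsilon>0$,
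\begin{equation}\label{eq:loc}
f(x+\varepsilon u)=-\tfrac12\sum_{\ell_i(x)\in\Z}e_i\sgn\vec\ell_i(u).
\end{equation}
This expression is odd in $u$, so we may put
\[
\sigma(Y)=\max_Yf=\max_Y|f|.
\]
The maximum is attained on a cell, and it is $0$ exactly when all jumps in $Y$ vanish.

\subsection{The case of depth 2}

\begin{lem}\label{lem:2}
Suppose that $f=0$ on all lines. Let $Y$ be a plane with $e=2\sigma(Y)>0$. There are pairwise independent linear forms $h_1,h_2,h_3$ on $\vec Y$, with sum $0$, such that every line of $Y$ is a level set of some $h_j$ and has jump $e$ for that orientation. If $\M_Y$ contains a non-zero torsion element, then $e=1$.
\end{lem}

\begin{proof}
Adjacent cells carry opposite values of $f$, so these values are $\pm e/2$. The jump of a line is the same along its whole length. Hence the cells bordering it on a given side all have the same sign, and each vertex lies on an odd number of lines, at least three.

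On the torus $Y/\Lambda_Y$, the numbers of vertices, edges and cells satisfy $V-E+F=0$, $6V\le2E$ and $3F\le2E$. Both inequalities are therefore equalities. The cells are triangles and all vertices have degree six, so the tiling is combinatorially the equilateral one. Its lines form three families of pairwise disjoint, hence parallel, lines. Within a family, the negative cells always lie on the same side. We take for $h_j$ the inward equations of the sides of a negative triangle, scaled so that their linear parts sum to $0$.

Now suppose that $e\ge2$ and that $m\ne0$ is torsion. Take a vertex as origin of $Y$. By \eqref{eq:far} there are integers $\alpha_j$ such that, for $v\in\Lambda_Y$ outside finitely many lines,
\[
g_v(y):=m(v+y)\prod_jh_j(y)^{-\alpha_j}=u_v(y)\prod_{h_j(v)>0}h_j(y)^e .
\]
Here $u_v$ is holomorphic at $0$, and $u_v(0)\ne0$ for Zariski-general $v$.

For every $v\in\Lambda_Y$, the function $g_v$ expands at $0$ in homogeneous rational functions. Since $e\ge2$, the powers $h_1^e,h_2^e,h_3^e$ are linearly independent. Choose a linear functional taking the values $1,0,0$ on them, and let $a(v)$ be its value on the component of degree $e$ of $g_v$. The sequence $a$ satisfies the same recurrence as $m$. Multiply it by the equations of the exceptional lines. We obtain a non-zero torsion sequence supported in the pointed cone $\{h_2<0,\ h_3<0\}$. This is impossible, because a non-zero Laurent polynomial cannot kill a non-zero series supported in a pointed cone.
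\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

Call a differential module over $\C(z)$ \emph{quasi-unipotent} if it is an increasing union of submodules $0=E_0\subset E_1\subset\cdots$ whose successive quotients are spanned by common eigenvectors of the $\theta_j$, with rational eigenvalues. Call it \emph{unipotent} if the eigenvalues can be taken in $\Z$. The successive quotients are semisimple, so both properties pass to submodules, quotients and sums.

Iterated primitives form a quasi-unipotent module. The polynomials in Theorem~\ref{th:1}$(i)$ form a unipotent module, because differentiation lowers the weight \cite{Go}. Assume, then, that $\C(z)\otimes\D S$ is quasi-unipotent (resp.\ unipotent) for every $S$ in the family.

The coefficients of an element of $\sum_S\D S$ agree with a unique element of $\M$ at the lattice points where all the $\ell_i$ are large. This defines a $\D$-linear map onto $\M$. It is surjective because, for $m\in\M$, the function $m(x+v)$ is a combination of summands \eqref{eq:S} when all the $\vec\ell_i(v)$ are large.

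For a flat $Y$, consider the $\D$-module $\mathscr N_Y=\bigoplus_{Y'}\M_{Y'}$, where $Y'$ runs over the translates of $Y$ by $\Z^p$. Let $H$ be a hyperplane of $Y$, and let $n>\sum|e_i|$. The elements of $\mathscr N_Y$ with poles of order at most $n$ along all translates of $H$ form a submodule. Each of them reaches the order $n$ along finitely many translates only. Taking the polar coefficients of order $n$, in a fixed transversal direction, maps this submodule onto $\mathscr N_H$. By induction, $\C(z)\otimes\mathscr N_Y$ is quasi-unipotent (resp.\ unipotent) for every flat $Y$.

For a vertex $x$ this module is $z^x\C(z)$, which is unipotent only if $x\in\Z^p$.

Let now $\dim Y\ge1$, and suppose that $\M_Y$ has no non-zero torsion element. Then neither has $\mathscr N_Y=\C[\Z^p]\otimes_{\C[\Lambda_Y]}\M_Y$. So $\C(z)\otimes\mathscr N_Y$ is non-zero and contains an eigenvector. Clearing its denominator gives a non-zero element of $\mathscr N_Y$ which, for each $j$, is killed by a non-zero polynomial in $\theta_j$. This is absurd, since some $x_j$ is not constant on $Y$.

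Lemmas~\ref{lem:1} and~\ref{lem:2} now give (H). This proves necessity in Theorems~\ref{th:1} and~\ref{th:2}.

\section{From depth 2 to arbitrary depth}\label{sec:comb}

\emph{From now on we assume} (H). A \emph{direction} of $Y$ is the linear part, up to a scalar, of an equation of a hyperplane of $Y$. It is \emph{neutral} if all hyperplanes of $Y$ with this direction have jump $0$, and \emph{active} otherwise. It is \emph{simple} if they all have jump $1$, for one common orientation.

\begin{prop}\label{prop:wall}
If $\sigma(Y)>0$, then $Y$ has a simple direction such that every hyperplane $H$ of $Y$ with this direction satisfies $\sigma(H)=\sigma(Y)-\frac12$. Consequently
\[
2\sigma(Y)\le\dim Y-1\qquad\text{for every flat $Y$ of positive dimension.}
\]
\end{prop}

\subsection{Preliminaries}
Let $\CC$ be a finite set of non-zero linear forms up to scalars, and write $\langle\CC\rangle$ for its span. We say that $\CC$ is \emph{connected} if it has no partition into two non-empty sets whose spans are in direct sum. For $\gamma\in\CC$, let $\CC/\gamma$ be the set of restrictions of the other elements to $\ker\gamma$. We call $\gamma$ \emph{contractible} if $\CC/\gamma$ is connected. We use Tutte's theorem \cite[Theorem 4.3.1]{Ox}: if $\CC$ is connected and $\gamma$ is not contractible, then $\CC\setminus\{\gamma\}$ is connected.

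\begin{lem}\label{lem:3}
Let $\CC$ be connected, with at least two elements.

$(i)$ There are a non-empty set $\KK$ of contractible elements and an element $\gamma_0\in\CC\setminus\KK$ such that $\langle\KK\rangle\cap\langle\CC\setminus\KK\rangle=\langle\gamma_0\rangle$.

$(ii)$ If some element of $\CC$ is non-zero at a vector $u$, then at least two contractible elements are non-zero at $u$.
\end{lem}

\begin{proof}
Let $\gamma$ be non-contractible. The connected components of $\CC/\gamma$ divide $\CC\setminus\{\gamma\}$ into at least two \emph{branches}. The span of a branch $\KK$ contains $\gamma$, since otherwise $\KK$ would split off from $\CC$. Hence $\langle\KK\rangle\cap\langle\CC\setminus\KK\rangle=\langle\gamma\rangle$, and $\KK\cup\{\gamma\}$ is connected. The set $\CC\setminus\KK$ is a union of such connected sets sharing $\gamma$, so it is connected too.

Suppose that $\gamma'\in\KK$ is non-contractible. Since $\gamma'\notin\langle\CC\setminus\KK\rangle$, the set $\CC\setminus\KK$ stays connected modulo $\gamma'$. It thus lies in one branch at $\gamma'$, and any other branch at $\gamma'$ is strictly contained in $\KK$.

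For $(i)$, take a branch of minimal size. If all elements are contractible, take the complement of any one element.

For $(ii)$, suppose that a non-contractible $\gamma$ is non-zero at $u$. Each branch at $\gamma$ then contains an element that is non-zero at $u$. By descending through smaller branches, it contains a contractible one. If there is no such $\gamma$, it suffices to note that a single element non-zero at $u$ would split off from $\CC$.
\end{proof}

\begin{lem}\label{lem:4}
Let $\dim Y\ge2$. Let $\B$ be a set of directions of $Y$ that spans $\vec Y^*$ and contains all the active ones. If $b\in\B$ and $\B/b$ is connected, then $b$ is neutral or simple.
\end{lem}

\begin{proof}
For $\dim Y=2$ this follows from Lemma~\ref{lem:2} and (H). Consider a counterexample with $|\B|$ minimal; then $\dim Y\ge3$ and $b$ is active. Put $\CC=\B/b$. The \emph{members} of $\gamma\in\CC$ are the elements of $\B$ that restrict to $\gamma$.

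\smallskip
\emph{Two reductions.} Every contractible $\gamma$ has at least two members. Indeed, suppose that $c$ is its only member, and restrict to a hyperplane of $Y$ with direction $c$. No other element of $\B$ restricts to the direction of $b$, so the jumps of the hyperplanes with direction $b$ are unchanged. As $\CC/\gamma$ is connected, we obtain a smaller counterexample.

Every $c\in\B$ is active. Otherwise we remove it. Either $\CC$ is unchanged, or it loses a non-contractible element. In the second case it stays connected by Tutte's theorem and keeps its span. Again we obtain a smaller counterexample.

\smallskip
\emph{An extremal point.} The elements of $\B\setminus\{b\}$ define affine hyperplanes in the affine space $\{b=1\}\subset\vec Y$. The members of a given $\gamma$ form a parallel class. Call \emph{nodes} the points that are intersections of these hyperplanes. Every non-empty intersection contains a node.

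Take $\KK$ and $\gamma_0$ as in Lemma~\ref{lem:3}$(i)$, and let $\phi$ be an affine function with linear part $\gamma_0$. Choose an extreme point $\omega$ of the convex hull of the nodes at which $\phi$ is maximal. The linear parts of the hyperplanes through $\omega$ span $\langle\CC\rangle$, so one of these hyperplanes, say $c$, has its class in $\KK$. We claim that the equation of $c$ is not a linear combination of the equations of the other hyperplanes through $\omega$.

Suppose the contrary. Take a minimal relation $\sum_j\lambda_jc_j=0$ involving $c$, among equations of hyperplanes through $\omega$. It has at least three terms. Each $c_j$ with class in $\KK$ has a parallel hyperplane $c_j^*$, and we normalise the equation so that $c_j^*=\{c_j=-1\}$.

If $c_1$ and $c_2$ have their classes in $\KK$, then $\lambda_1\lambda_2<0$. To see this, choose an affine line through $\omega$, cut out by hyperplanes through $\omega$, on which $c_1$ is not constant and $c_j=0$ for $j\ge3$. It meets $c_1^*$ where $c_1=-1$, and $c_2^*$ where $c_1=\lambda_2/\lambda_1$. Both points are nodes, so they cannot lie on opposite sides of $\omega$.

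Hence at most two terms have their class in $\KK$. By minimality their sum is non-zero, and its linear part lies in $\langle\KK\rangle\cap\langle\CC\setminus\KK\rangle=\langle\gamma_0\rangle$. Since $\gamma_0\notin\KK$, there are exactly two such terms. After rescaling the relation and renumbering,
\[
\phi-\phi(\omega)=\lambda_1c_1+\lambda_2c_2,\qquad\lambda_1<0 .
\]
At a node of $c_1^*\cap\{c_2=0\}$ we then have $\phi>\phi(\omega)$. This contradiction proves the claim.

\smallskip
\emph{Conclusion.} By the claim, the hyperplanes through $\omega$ other than $c$ meet in an affine line $J$ transversal to $c$. By Lemma~\ref{lem:3}$(ii)$, some contractible class other than that of $c$ is transversal to $J$. Two of its members cut $J$ at two distinct points, both different from $\omega$.

Let $Y'\subset Y$ be a plane whose direction is the linear span of $J$. It has at least four directions, coming from $b$, $c$ and these two members. No other element of $\B$ restricts to the same direction as $c$, so that direction is active on $Y'$. This contradicts Lemma~\ref{lem:2}.
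\end{proof}

\subsection{Proof of Proposition~\ref{prop:wall}}
Let $\B_0$ be the set of active directions of $Y$, and let $\CC$ be one of its connected components. Among the directions of $Y$, choose a basis of a complement of $\langle\CC\rangle$ that contains a basis of $\langle\B_0\setminus\CC\rangle$. Intersect $Y$ with one hyperplane in each of these directions. On the resulting flat $Y_1$, the set $\CC$ spans $\vec Y_1^*$ and is the set of active directions, with the same jumps as on $Y$. Since $f=0$ on lines, $\dim Y_1\ge2$. By Lemma~\ref{lem:4}, every contractible element of $\CC$ is simple on $Y_1$, hence on $Y$.

Cut $Y$ by the hyperplanes with active directions only, and choose an open region on which $f=\sigma(Y)$. It is bounded modulo the common kernel of $\B_0$, so the directions of its walls span $\langle\B_0\rangle$. The set $\KK$ of Lemma~\ref{lem:3}$(i)$ is not contained in $\langle\B_0\setminus\KK\rangle$. Hence some wall $H$ has its direction $b$ in $\KK$, and $b$ is simple. By maximality, $f=\sigma(Y)-\frac12$ on the corresponding facet. On the other hand, every hyperplane $H'$ of $Y$ with non-zero jump satisfies $\sigma(H')\le\sigma(Y)-\frac12$. Thus $\sigma(H)=\sigma(Y)-\frac12$.

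To treat the other hyperplanes with direction $b$, we show by induction on the dimension that $\sigma(Y)$ depends only on $\vec Y$. Let $Y'$ be a flat with $\vec Y'=\vec Y$, and suppose that $\sigma(Y)>0$. With $b$ and $H$ as above, the mean jump per unit of $b$ is $\sum e_i\lambda_i$, summed over the $i$ with $\vec\ell_i=\lambda_ib$ on $\vec Y$. It is non-zero, and it is the same for $Y'$. So $Y'$ has a hyperplane $H'$ with direction $b$ and non-zero jump, and
\[
\sigma(Y')\ge\sigma(H')+\tfrac12=\sigma(H)+\tfrac12=\sigma(Y).
\]
Symmetry gives equality.

The last assertion follows by induction, starting from $\sigma=0$ on lines.\qed

\section{Proof of Theorem~\ref{th:2}}\label{sec:suff}

\subsection{Leading coefficients}
Let $Z\subset Y$ be flats and $0\neq m\in\M_Y$. Choose affine coordinates $(u,y)$ on $Y$ with $Z=\{y=0\}$. The lowest homogeneous term of $m$ in $y$ has the form $\sum_\alpha m_\alpha(u)y^\alpha/g(y)$, where $g$ is a product of linear forms and $m_\alpha\in\M_Z$. We call the $m_\alpha$ the \emph{leading coefficients} of $m$ along $Z$. We need three facts.

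\smallskip
(A) \emph{At every vertex $x\in Z$, one has $\nu_x(m_\alpha)\ge\nu_x(m)-\nu_Z(m)$.}

Near $x$, the function $m$ is a holomorphic function divided by affine forms vanishing at $x$. Those that do not vanish on $Z$ still have order one after restriction. Extracting the coefficient of $y^\alpha$ from the numerator lowers its order at $x$ by at most $|\alpha|$. This gives (A).

\smallskip
(B) \emph{For the vertices $x\in Z$ outside a proper algebraic subset of $Z$, one has $\nu_x(m)=\nu_Z(m)+\nu_x(T_Z)$ and $\nu_x(T_Z)\ge-\sigma(Z)$.}

The equality holds because $\ord_xR=\ord_ZR$ for general $x$, where $m=RT_Y$. Fix $\xi\in Z$. Outside finitely many hyperplanes, \eqref{eq:nuT} and \eqref{eq:loc} give $\nu_x(T_Z)=-f(x+\varepsilon(x-\xi))$, whence the inequality.

\smallskip
(C) \emph{Every non-zero $m'\in\M_Z$ has a vertex $x$ with $\nu_x(m')=-\sigma(Z)$.}

Choose a vertex $x_0$ and a general $u\in\vec Z$ with $f(x_0+\varepsilon u)=\sigma(Z)$. Then take a general $x\in x_0+\Lambda_Z$, far away in a direction close to $u$, and use \eqref{eq:nuT} and \eqref{eq:loc}.

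\subsection{Recurrences with constant coefficients}
Let $\M_Y^0$ be the space of $m\in\M_Y$ such that $\nu_x(m)\ge-\sigma(Y)$ at all vertices of $Y$. By (A) and (C),
\begin{equation}\label{eq:nuH}
\nu_H(m)\ge\sigma(H)-\sigma(Y)\qquad\text{for $m\in\M_Y^0$ and every hyperplane $H$ of $Y$.}
\end{equation}

\begin{prop}\label{prop:tors}
If $\dim Y\ge1$, every element of $\M_Y^0$ is killed by a non-zero element of $\C[\Lambda_Y]$.
\end{prop}

\begin{proof}
For integers $\delta,L\ge1$, let $E_Y(\delta,L)$ be the space of $RT_Y\in\M_Y^0$ such that $R$ has total degree at most $\delta$ and
\[
R\prod_{i\in I_Y}\prod_{|n|\le L}(\ell_i-n)^\delta
\]
is a polynomial. By \eqref{eq:bal}, the rational function $T_Y(x-v)/T_Y(x)$ has degree $0$. So, for $v\in\Lambda_Y$, the operator $z^v$ maps $E_Y(\delta,L)$ into $E_Y(\delta+\max|e_i|,\,L+O(|v|))$. We prove by induction on $\dim Y\geq0$ that, for fixed $Y$ and $\delta$,
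\begin{equation}\label{eq:count}
\dim E_Y(\delta,L)=O\big(L^{2\sigma(Y)}\big).
\end{equation}
This suffices. The translates $z^vm$ with $|v|\le L$ number $\gg L^{\dim Y}$, while $2\sigma(Y)\le\dim Y-1$ by Proposition~\ref{prop:wall}.

Suppose that $\sigma(Y)=0$. Then $\nu_H(m)\ge0$ for every $H$ by \eqref{eq:nuH}, whereas $\nu_H(T_Y)=0$ for all but finitely many $H$. So $R$ has a fixed denominator and bounded degree, and \eqref{eq:count} holds.

Suppose that $\sigma(Y)>0$. Let $H_c=\{b=c\}$ be the hyperplanes given by Proposition~\ref{prop:wall}, oriented so that their jumps are $1$. For $0\neq m=RT_Y\in E_Y(\delta,L)$, the number $\nu_{H_c}(m)$ lies in $\frac12+\Z$, and it is at least $-\frac12$ by \eqref{eq:nuH}. By \eqref{eq:far} there is a largest $c=c(m)$ at which it equals $-\frac12$.

The position of the poles of $R$ gives $c(m)\le O(L)$. Moreover $R$ vanishes on every $H_c$ with $c(m)<c<-O(1)$, and its numerator has degree $O(L)$. Hence $c(m)\ge-O(L)$. The conditions $c(m)\le c$ therefore filter $E_Y(\delta,L)$ in $O(L)$ steps. Each successive quotient embeds in $\M_{H_c}$ by taking the leading coefficient along $H_c$. The image lies in $\M^0_{H_c}$, by (A) and because $\sigma(H_c)=\sigma(Y)-\frac12$.

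To bound the dimension of this image, translate by a vector of size $O(L)$ that brings $H_c$ into a fixed finite set of hyperplanes. Now $\nu_{H_{c'}}(m)\ge-\frac12$ for all $c'$, and $\nu_{H_{c'}}(m)\ge\frac12$ for $c'>c$. Comparing with \eqref{eq:far} for $T_Y$, we see that $R$ has no pole along $H_{c'}$ when $|c'|$ exceeds a fixed constant. So only $O(1)$ factors of the reduced denominator of $R$ are constant on $H_c$. The leading coefficient thus has degree $O(1)$ and belongs to $E_{H_c}(O(1),O(L))$. By induction this space has dimension $O(L^{2\sigma(Y)-1})$, which proves \eqref{eq:count}.
\end{proof}

\subsection{Lowering the weight}
From here on, the rational functions occurring in $\M$ have coefficients in $\Q$, and so does $\D$. Definition \eqref{eq:w} applies to every $m\in\M$ and reads
\[
w_x(m)=\tfrac12\textstyle\sum_ie_i-\nu_x(m).
\]
For $m\ne0$ this is an integer. Indeed, $f(x)=0$ gives $\frac12\sum_{\ell_i(x)\notin\Z}e_i=\sum_ie_i(\ell_i(x)-\lfloor\ell_i(x)\rfloor)$, which lies in $\Z$ by \eqref{eq:bal}.

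For a flat $X$ and $w\in\Z$, let $W_w(X)$ be the space of $m\in\M$ with $w_x(m)\le w$ at all vertices of $X$. For such an $m$, let $\lambda(m)(x)$ be the homogeneous component of $m(x+y)$ of the lowest degree in $y$ that this inequality allows. The support of the function $\lambda(m)$ is
\[
\Sigma(m)=\{x\in X:\ w_x(m)=w\}.
\]
The map $\lambda$ is linear, has kernel $W_{w-1}(X)$, and commutes with the $\theta_j$ and with $\Q[\Lambda_X]$.

\begin{prop}\label{prop:key}
For every $m\in W_w(X)$ there is a non-zero $\Delta\in\Q[\Lambda_X]$ such that $\Sigma(\Delta m)$ is finite.
\end{prop}

\begin{proof}
We first show that the Zariski closure of $\Sigma(m)$ is a finite union of flats. Write $m=RT$, and let $B\ge1$ exceed $|n|$ for all factors $\ell_i-n$ of the denominator of $R$. Partition the vertices of $X$ according to their class modulo $\Z^p$ and, for each $\ell_i$ that is integral on this class, according to the value of $\ell_i$ truncated to $[-B,B]$.

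Each part consists of the points of a lattice coset in a polyhedron defined by these $\ell_i$. Subdivide it according to the values of those of these forms that are bounded on the polyhedron. Their common kernel is spanned by the recession cone, so each resulting non-empty part is Zariski dense in a flat. On a part, $w_x(m)$ is a constant minus the order at $x$ of the numerator of $R$. It is therefore largest at general points. Hence a part that meets $\Sigma(m)$ is contained in the closure of $\Sigma(m)$, as required.

Let $d\ge1$ be the dimension of this closure, and let $Y$ be a component of dimension $d$. By (B), some $x\in\Sigma(m)\cap Y$ satisfies $\nu_x(m)\ge\nu_Y(m)-\sigma(Y)$. Since $\nu_x(m)$ is minimal on $\Sigma(m)$, this inequality holds at every vertex of $Y$. By (A), the leading coefficients of $m$ along $Y$ lie in $\M^0_Y$.

Proposition~\ref{prop:tors} now gives a non-zero $\Delta_Y\in\C[\Lambda_Y]$ that kills all these leading coefficients. This is a linear relation between the lowest terms along $Y$ of the $z^vm/T$. These are rational functions over $\Q$, so we may take $\Delta_Y\in\Q[\Lambda_Y]$. Then $\nu_Y(\Delta_Ym)>\nu_Y(m)$, and by (B) the set $\Sigma(\Delta_Ym)\cap Y$ is not dense in $Y$.

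Modulo functions whose support has dimension less than $d$, we have
\[
\lambda(m)\equiv\sum_Y\mathbf 1_Y\lambda(m),\qquad \Delta_Y\big(\mathbf 1_Y\lambda(m)\big)=\mathbf 1_Y\lambda(\Delta_Ym)\equiv0 .
\]
So the product of the $\Delta_Y$ lowers $d$, and we conclude by induction.
\end{proof}

We pass to series. Let $U$ be the vector space $\vec X_0$ of some flat $X_0$. Let $\Ser_w(U)$ be the $\Q$-span of the series
\[
[m,\Pi]=\sum_{k\in\Pi}m(k)z^k,\qquad \Pi=\{k\in\Z^p:\ \alpha_i\le\ell_i(k)\le\beta_i\ \text{for all }i\},
\]
with $\alpha_i\in\Z$ and $\beta_i\in\Z\cup\{\infty\}$, subject to two conditions:
\begin{itemize}
\item $\Pi$ lies in a flat $X$ with $\vec X\subset U$, and $m\in W_w(X)$;
\item $m$ is holomorphic at the points of $\Pi$ and grows at most exponentially on $\Pi$.
\end{itemize}
These series have rational coefficients and are supported in translates of one pointed cone. Any finite number of them converge on a common open set. Each $\Ser_w(U)$ is a $\D$-module. We have $\Ser_{-1}(U)=0$, because $w_k(m)=-\ord_km$ for $k\in\Z^p$. By \eqref{eq:bal} and Stirling's formula, the series \eqref{eq:S} belongs to $\Ser_{w(m)}(\R^p)$.

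Call $F\in\Ser_w(U)$ \emph{elementary} if there is a vertex $\xi$ such that $(\theta_j-\xi_j)F\in\Ser_{w-1}(U)$ for all $j$. Multiplication by a monomial preserves this property.

\begin{prop}\label{prop:elem}
For every $F\in\Ser_w(U)$ there is a non-zero $\Delta\in\Q[\Z^p]$ such that $\Delta F$ is a sum of elementary series.
\end{prop}

\begin{proof}
We treat $F=[m,\Pi]$ by induction on $\dim X$. Take $\Delta=\sum c_vz^v$ as in Proposition~\ref{prop:key}, and put $\Pi'=\bigcap_{c_v\neq0}(\Pi+v)$. Then
\[
\Delta[m,\Pi]=[\Delta m,\Pi']+\sum_vc_v\,[z^vm,(\Pi+v)\setminus\Pi'].
\]
Each $(\Pi+v)\setminus\Pi'$ is a finite disjoint union of sets of the same type as $\Pi$, on each of which some $\ell_i$ with $i\in I_X$ is constant. The induction hypothesis applies to these.

If $\Sigma(\Delta m)$ is empty, the first term lies in $\Ser_{w-1}(U)$. Otherwise choose polynomials $q_\xi$, for $\xi\in\Sigma(\Delta m)$, whose sum is $1$ and such that $q_\xi$ vanishes at the other points of $\Sigma(\Delta m)$. Then $(x_j-\xi_j)q_\xi\Delta m\in W_{w-1}(X)$, so each $[q_\xi\Delta m,\Pi']$ is elementary.
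\end{proof}

If $F$ is elementary, the derivatives of $z^{-\xi}F$ lie in $\mathbb K\cdot\Ser_{w-1}(U)$. By induction on $w$, we obtain $\Ser_w(U)\subset\mathscr I_w$.

\subsection{Integration}\label{ssec:int}
For $a_n\ne0$, define the hyperlogarithms by $G(\,;\tau)=1$ and
\[
G(a_1,\dots,a_n;\tau)=\int_0^\tau G(a_2,\dots,a_n;u)\,\frac{du}{u-a_1}.
\]
They are power series in $\tau$. If the non-zero letters are $a'_1,\dots,a'_q$, then $G$ is, up to sign, a multiple polylogarithm of weight $n$ at $(\tau/a_1',a_1'/a_2',\dots,a'_{q-1}/a'_q)$ \cite{Go}.

Let $\rho$ be a rational function and let $G$ have length $n$. By partial fractions and integration by parts, $\rho\,G$ has a primitive which is a multiple of $\log\tau$ plus a sum of terms $\rho'G'$ of length at most $n+1$. The poles of the $\rho'$ and the letters of the $G'$ lie among $0$, the poles of $\rho$ and the letters of $G$.

We prove by induction on $\dim U$ that the elements of $\Ser_w(U)$ are polynomials of weight at most $w$ in multiple polylogarithms, with algebraic coefficients and arguments. For $U=0$ they are Laurent polynomials. Otherwise, choose $i$ with $\vec\ell_i\neq0$ on $U$. After a change of basis of $\Z^p$, we may assume that $\vec\ell_i$ is a positive multiple of $x_1$. The hyperplanes $x_1=n$, for $n\in\Z$, then belong to the arrangement. Put
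\[
t=z_1,\qquad K=\Q(z_2,\dots,z_p),\qquad U'=U\cap\{x_1=0\},\qquad \tau=t^{1/N},
\]
where $N$ is the least common denominator of the coordinates of the vertices.

Let $\mathscr L_w$ be the $\overline K$-span of the series in $\Ser_w(U')$ that do not involve $t$. Every element of $\Ser_w(U)$ is a Laurent series in $t$ with coefficients in $\mathscr L_w$. Let $\mathscr H_w$ be the span of the products
\[
c\,\rho(\tau)\,G(a_1,\dots,a_n;\tau),\qquad c\in\mathscr L_{w-n},\quad \rho\in\overline K(\tau),\quad a_j\in\overline K .
\]
We claim that $\Ser_w(U)\subset\mathscr H_w$. This is clear for $w=-1$. Assume it for $w-1$. By Proposition~\ref{prop:elem}, it suffices to treat an elementary $F$.

The series $F'=\tau^{-N\xi_1}F$ satisfies $dF'/d\tau\in\mathscr H_{w-1}$. Hence $F'=F''+c\log\tau+c'$, with $F''\in\mathscr H_w$ and $c,c'$ independent of $\tau$. Both $F'$ and $F''$ are Laurent series with coefficients in $\mathscr L_w$. Therefore $c=0$ and $c'\in\mathscr L_w$, which proves the claim.

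These identities are analytic when $(z_2,\dots,z_p)$ is near a general point of the region of convergence and $t$ is small. The induction hypothesis applies to the coefficients $c$. This completes the proof of Theorem~\ref{th:2}.\qed

\section{Proof of Theorem~\ref{th:1}}\label{sec:rat}

Assume now that all vertices are integral, so that $N=1$ and $\tau=t$. The following refinement lets us carry out \S\ref{ssec:int} with $K$ in place of $\overline K$, using only rational functions $\rho\in K(t)$ whose poles lie in $K$. Theorem~\ref{th:1} follows from it.

\begin{prop}
In Proposition~\ref{prop:elem}, one can choose $\Delta$ so that all its roots in $t$ belong to $K$.
\end{prop}

\begin{proof}
Fix a flat $X$. Form the $\D$-module $\bigoplus_{X'}\M$, indexed by the translates $X'$ of $X$ by $\Z^p$, in which $z^v$ sends the summand $X'$ to the summand $X'+v$. Put $W_w=\bigoplus_{X'}W_w(X')$. Let $Q$ be the quotient of $W_w$ by the submodule of elements with finite $\Sigma$. By Proposition~\ref{prop:key}, $Q$ is a torsion module.

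Let $\mu\in Q$ be the class of some $m\in W_w(X)$. Its annihilator in $\Q[\Z^p]$ is generated by elements of $\Q[\Lambda_X]$. So any non-zero element of this annihilator can serve in the induction step of Proposition~\ref{prop:elem}. It is therefore enough to prove the following. If $\pi\in K[t]$ is irreducible, $\pi(0)\ne0$, and the $\pi$-primary part $Q_\pi$ of $K\otimes Q$ is non-zero, then the field $K'=K[t]/(\pi)$ equals $K$. Note that $Q_\pi$ is a direct summand stable under all the $\theta_j$.

\smallskip
\emph{Step 1: $\Q$ is algebraically closed in $K'$.} Choose $\mu$ as above whose annihilator is divisible by $\pi$. Write $m=Pm_0$, where $P$ is a polynomial and $m_0$ is $T$ divided by a product of forms $\ell_i-n$.

For $v\in\Lambda_X$ we have $m_0(x-v)/m_0(x)=q_v(x)/p_v(x)$. Here $p_v$ and $q_v$ are products of forms $\ell_i-n$ with $\vec\ell_i(v)\ne0$, and they have the same degree by \eqref{eq:bal}. Thus $p_v(\theta)z^v-q_v(\theta)$ kills $m_0$. The module $\D\mu$ is a subquotient of $\D m_0$, and the equations of $X$ kill $\mu$.

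Consider a point $(z,u)$ of the characteristic variety of $\D\mu$, where $u_j$ is the symbol of $\theta_j$. Then $u\in\vec X\otimes\C$. Suppose that $u\ne0$, and let $U$ be the common kernel of the $\vec\ell_i$ that vanish at $u$. The symbols of the operators above give
\[
z^v=\prod_{\vec\ell_i(u)\ne0}\vec\ell_i(u)^{-e_i\vec\ell_i(v)}\qquad(v\in U\cap\Z^p).
\]
The right-hand side is homogeneous of degree $0$ in $u$. As $u$ varies with $U$ fixed, these points $z$ therefore have as closure a proper subvariety $V_U$ of the torus. It is geometrically irreducible and defined over $\Q$.

We use two standard facts \cite[Chapter 2]{HTT}. The characteristic variety of a subquotient is contained in that of the module. A coherent $\D$-module whose characteristic variety lies in the zero section is a vector bundle. So the torsion module $\D\mu$ vanishes outside the finitely many $V_U$. Each component of the hypersurface $\pi=0$ is thus one of the $V_U$, and is defined over $\Q$. Hence $\pi$ is absolutely irreducible, which proves Step~1.

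\smallskip
\emph{Step 2: the $K$-space $E=Q_\pi/\theta_1Q_\pi$ is spanned by horizontal vectors,} that is, by vectors killed by $\theta_2,\dots,\theta_p$. This property passes to submodules and quotients, so it suffices to prove it for $K\otimes(W_w/\theta_1W_w)$.

Multiplication by $x_1$ is bijective on $\M$. Division by $x_1$ embeds $W_w/\theta_1W_w$ in $W_{w+1}/W_w$, and the image consists of classes whose set $\Sigma$ lies in $\{x_1=0\}$. Apply Proposition~\ref{prop:key} to the flats $X'\cap\{x_1=0\}$. After multiplication by a non-zero Laurent polynomial in $z_2,\dots,z_p$, such a class has finite $\Sigma$. It is then a sum of common eigenvectors of the $\theta_j$, as in the proof of Proposition~\ref{prop:elem}. The eigenvalues are coordinates of vertices, hence integers. So multiplication by monomials makes these vectors horizontal.

\smallskip
\emph{Step 3: conclusion.} Let $\widetilde K$ be a splitting field of $\pi$. Then $\widetilde K\otimes Q_\pi=\bigoplus_aQ_a$, where $a$ runs over the roots of $\pi$ and $Q_a$ is the $(t-a)$-primary part. Accordingly $\widetilde K\otimes E=\bigoplus_aE_a$, with $E_a=Q_a/\theta_1Q_a$. The Galois group permutes these differential submodules transitively.

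If $y\in Q_a$ is killed by $(t-a)^n$ but not by $(t-a)^{n-1}$, with $n\ge1$, then
\[
(t-a)^n\theta_1y=-nt(t-a)^{n-1}y\ne0 .
\]
So a non-zero element killed by $t-a$ is never in $\theta_1Q_a$, and $E_a\neq0$.

By Step~2, $E$ contains a horizontal vector $y\ne0$. Its components $y_a\in E_a$ are horizontal. They are conjugate, hence all non-zero. The map $g\mapsto\sum_ag(a)\,y_a$ has Galois-invariant values, so it embeds $K'$ in $E$ as a differential module. By Step~2 again, $K'$ is spanned over $K$ by elements killed by $\theta_2,\dots,\theta_p$. Such elements are algebraic over $\Q$, hence rational by Step~1. Therefore $K'=K$.
\end{proof}

\section{Proof of Theorem~\ref{th:3}}

We approach $z_0$ along a formal arc on which no denominator vanishes. Put $\kappa=N\sum_i\vec\ell_i$, with coefficients $\kappa_j$. This form is integral at the vertices and positive on $\{u\neq0:\ \vec\ell_i(u)\ge0\text{ for all }i\}$. With a formal variable $\eta$, the substitution
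\[
\Phi:\quad z_j\longmapsto z_{0,j}\exp(\eta^j)\,t^{\kappa_j}
\]
sends each $\Ser_w(\R^p)$ into $\overline\Q((t))[[\eta]]$. The series $\exp(\sum_jv_j\eta^j)$, for $v\in\Z^p$, are linearly independent. So $\Phi$ sends every non-zero Laurent polynomial to an invertible element of $\overline\Q(t)((\eta))$.

Let $\mathscr G_w$ be the $\overline\Q(t)$-span of the $G(a_1,\dots,a_n;t)$ with $n\le w$ and algebraic letters. We claim that $\Phi(\Ser_w(\R^p))\subset\mathscr G_w((\eta))$. By induction on $w$ and Proposition~\ref{prop:elem}, it is enough to treat an elementary $F$. In that case
\[
\frac d{dt}\big(t^{-\kappa(\xi)}\Phi(F)\big)\in\mathscr G_{w-1}((\eta)),
\]
and we integrate each coefficient in $\eta$ as in \S\ref{ssec:int}.

The coefficient of $\eta^0$ in $\Phi(S)$ now gives
\[
\sum_km(k)\,z_0^k\,t^{\kappa(k)}\in\mathscr G_{w(m)}.
\]
By absolute convergence, the left-hand side is holomorphic for $0<|t|<1$ and tends to $S(z_0)$ as $t\to1^-$. Continue the identity along a path from $0$ to $1$ in the unit disc that avoids the letters and the poles between its end points.

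Near $t=1$, a hyperlogarithm of length $n$ is a polynomial in $\log(1-t)$ whose coefficients are power series in $1-t$. By shuffle regularisation \cite{Br,Go}, the coefficients of these power series are $\overline\Q$-linear combinations of convergent integrals $G(a'_1,\dots,a'_{n'};1)$ along the path, with $n'\le n$ and algebraic letters. These integrals are, up to sign, values of multiple polylogarithms of weight $n'$ at algebraic points. The limit $S(z_0)$ is the constant term of the resulting expansion, so it has the stated form.\qed

\end{document}
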